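\documentclass[11pt,runningheads]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\rnd}{\mathrm{round}}
\newcommand{\Samp}{\mathrm{Sample}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Fair Allocation of Chores to Agents with Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the allocation of indivisible chores to $n$ agents who perform them on machines of their own. Every agent has her own sizes for the chores. The cost of a bundle is its makespan on her related machines (job scheduling), or the number of bins that it requires (bin packing). Li, Wang and Zhou showed that in both models every agent can be guaranteed her 1-out-of-$\lfloor n/2\rfloor$ maximin share (MMS), and left open how much further one can go. We answer this up to lower order terms. For $d=n-O(\sqrt n\log^{3/2}n)$, 1-out-of-$d$ MMS allocations exist whatever the numbers of chores and machines, and can be found in expected polynomial time. Moreover, all but $O(\sqrt n\log^{3/2}n)$ agents can be held to their exact MMS, while the others pay at most twice theirs. In contrast, for every even $n$ there is a job scheduling instance with no allocation better than $\frac{17}{16}$-MMS.
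\end{abstract}

\section{Introduction and Preliminaries}

Most of the theory of fair allocation of chores assumes that costs add up. This assumption fails once agents can work in parallel. Consider, for example, the departments of a company that must share a batch of computing jobs. Each department runs its jobs on its own servers, and cares about the time at which the last one ends. A long job may cost nothing to a department that has an idle server, and may double the cost of a department that has none.

Li, Wang and Zhou~\cite{LWZ} initiated the study of the maximin share for such costs. They considered two ways of relaxing it. A \emph{multiplicative} guarantee lets every agent pay a multiple of her share. An \emph{ordinal} guarantee holds every agent exactly to her share, but computes the share as if there were only $d<n$ agents. For submodular costs, they showed that no constant multiple and no $d\ge2$ can be guaranteed in general. For job scheduling and for bin packing, they obtained the multiple $2$ and the value $d=\lfloor n/2\rfloor$, and left the best possible guarantees open. We show that in both models the ordinal relaxation needs to give up only a vanishing fraction of the agents, and that for job scheduling the multiplicative relaxation must give up a constant.

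\subsection{Our Fairness Notions}

There are $n$ agents and a set $M$ of $m$ indivisible chores. An allocation is a partition $A_1,\ldots,A_n$ of $M$, in which bundles may be empty. Agent $i$ has a \emph{size} $s_i(j)\ge0$ for every chore $j$. The sizes of different agents need not be related in any way. We use the two cost models of~\cite{LWZ}.

\begin{itemize}
\item \emph{Job scheduling.} Agent $i$ owns finitely many machines, and machine $b$ has speed $\sigma_b>0$. The \emph{load} of a machine is the total size of the chores placed on it. The cost $\cost_i(S)$ is the minimum, over all placements of $S$ on her machines, of the largest ratio of load to speed.
\item \emph{Bin packing.} Agent $i$ has an unlimited supply of identical bins, each large enough for any single chore. The cost $\cost_i(S)$ is the least number of her bins that can hold $S$.
\end{itemize}

Both kinds of costs are monotone and subadditive. Additive costs are the special case of job scheduling with one machine per agent.

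\begin{definition}
The \emph{1-out-of-$d$ maximin share} of agent $i$ is
\[
\MMS_i^d=\min_{(S_1,\ldots,S_d)}\ \max_{1\le \ell\le d}\cost_i(S_\ell),
\]
where the minimum is over partitions of $M$ into $d$ bundles. We write $\MMS_i$ for $\MMS_i^n$. An allocation is \emph{1-out-of-$d$ MMS} if $\cost_i(A_i)\le\MMS_i^d$ for every $i$. It is \emph{$\rho$-MMS} if $\cost_i(A_i)\le\rho\cdot\MMS_i$ for every $i$.
\end{definition}

A larger $d$ gives a stronger guarantee. No value $d>n$ can be guaranteed, as is shown by $n+1$ identical chores and additive costs.

Once a target cost is fixed, the two models take the same form. Agent $i$ has a finite nonempty set of machines, and machine $b$ has a \emph{capacity} $c_b>0$. A multiset of chores \emph{fits} agent $i$ if it can be placed on her machines with no load exceeding the capacity. A \emph{configuration} of machine $b$ is a set of chores of total size at most $c_b$. We work with the following fractional version of a partition into $d$ bundles that fit.

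\begin{definition}
For a real number $d\ge1$, a \emph{$d$-plan} of an agent specifies a probability distribution over the configurations of each of her machines, such that
\[
\sum_b x_b(j)\ge \frac1d\qquad\text{for every chore }j.
\]
Here $x_b(j)$ is the probability that $j$ belongs to the configuration of machine $b$.
\end{definition}

If $M$ can be partitioned into $d$ bundles that fit the agent, then choosing one of them uniformly at random gives a $d$-plan. A $d$-plan is also a $d'$-plan for every $d'\ge d$.

\subsection{Our Results}

Our main result is an ordinal guarantee in which the ratio $d/n$ tends to~$1$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $n\ge2$ and every integer $d$ with $1\le d\le n-C\sqrt n\,\ln^{3/2}n$, every job scheduling instance and every bin packing instance with $n$ agents has a 1-out-of-$d$ MMS allocation.
\end{theorem}

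The bound does not depend on the number of chores, the number of machines, their speeds or the sizes, and no agent exceeds her share by any amount. We do not optimize $C$, and the theorem improves on $\lfloor n/2\rfloor$ only when $n$ is large.

The loss can also be placed on a few agents who are chosen in advance.

\begin{theorem}\label{thm:most}
There is an absolute constant $C'$ such that the following holds in both models. Let $n\ge2$, and let $S$ be any set of at least $C'\sqrt n\,\ln^{3/2}n$ agents. There is an allocation with $\cost_i(A_i)\le\MMS_i$ for every $i\notin S$, and $\cost_i(A_i)\le2\,\MMS_i$ for every $i\in S$.
\end{theorem}

In particular, choosing $S$ at random gives a distribution over $2$-MMS allocations in which the expected cost of every agent is at most $(1+o(1))\MMS_i$.

One may ask whether the small loss can instead be spread over all agents, so as to give a $(1+o(1))$-MMS allocation. It cannot. For bin packing the ratio $2$ is already known to be best possible in general~\cite{LWZ}. For job scheduling we show a gap that does not shrink with $n$.

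\begin{proposition}\label{prop:gap}
For every even $n$ there is a job scheduling instance with $n$ agents that has no $\rho$-MMS allocation for any $\rho<\frac{17}{16}$.
\end{proposition}

Theorems~\ref{thm:main} and~\ref{thm:most} follow from a single packing theorem, whose proof is the main technical content of the paper.

\begin{theorem}\label{thm:packing}
There is an absolute constant $C_0$ such that the following holds. If $n\ge2$, $1\le d\le n-C_0\sqrt n\,\ln^{3/2}n$, and each of $n$ agents has a $d$-plan, then there is an allocation in which every bundle fits its owner.
\end{theorem}

The proof lets every machine draw a configuration independently. By itself this fails, and we add three ingredients.
\begin{enumerate}
\item With small probability, a machine ignores its plan and packs itself as densely as it can. This gives a bound on the lower tail, even though a single configuration may contain almost all the chores.
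\item One agent is held back, and takes the chores that remain uncovered. This replaces a union bound over the chores.
\item Small chores that lie beyond the reach of this agent are covered deterministically, using room that is pooled across the machines of each agent.
\end{enumerate}
We explain these in Section~\ref{sec:overview}, and give the full proof in Appendix~\ref{app:packing}.

Finally, we consider computation. Computing the shares is NP-hard, but the packing theorem only needs plans.

\begin{proposition}\label{prop:alg}
For integer sizes, speeds and bin capacities, an allocation as in Theorem~\ref{thm:main} can be found by a randomized algorithm in expected polynomial time.
\end{proposition}

\section{Related Work}

Table~\ref{tab:results} compares our bounds with the earlier ones that we are aware of.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c}
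\toprule
 & Guaranteed $d$, earlier & Guaranteed $d$, here & Worst-case ratio $\rho$\\
\midrule
Job scheduling & $\lfloor n/2\rfloor$ & $n-O(\sqrt n\log^{3/2}n)$ & $[\frac{17}{16},\,2]$\\
Bin packing & $\lfloor n/2\rfloor$ & $n-O(\sqrt n\log^{3/2}n)$ & $2$\\
\bottomrule
\end{tabular}
\medskip
\caption{Ordinal and multiplicative guarantees. The values $\lfloor n/2\rfloor$ and $2$ are from~\cite{LWZ}. The third column is Theorem~\ref{thm:main}, and the bound $\frac{17}{16}$ is Proposition~\ref{prop:gap}.}
\label{tab:results}
\end{table}

The maximin share and its ordinal relaxation were introduced for goods in~\cite{Budish}. For additive chores, exact MMS allocations need not exist~\cite{ARSW}, and there is an instance with three agents in which no ratio below $\frac{44}{43}$ is possible~\cite{FST}. See~\cite{EG} for recent impossibility results for additive instances. On the positive side, ordinal guarantees for additive chores were obtained with $d=\lfloor 2n/3\rfloor$ in~\cite{AHSH} and with $d=\lfloor3n/4\rfloor$ in~\cite{HSSH}. The bounds $d=\lfloor9n/11\rfloor$ and $\rho=\frac{13}{11}$ are derived in~\cite{HSH} from the analysis of First Fit Decreasing. These results concern a single machine per agent. The closest work to ours is~\cite{LWZ}, which introduced both of our cost models into fair allocation.

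Our proof uses several known tools. Replacing chores by their ranks is the reduction to ordered instances of~\cite{BL}, which was applied to our two models in~\cite{LWZ}. Letting a large item reserve a place for a smaller one underlies linear grouping in bin packing~\cite{FL,KK}. Treating jobs as divisible, and then rounding them in order of size at the price of one job per machine, comes from~\cite{LST,ST}. Plans are solutions of a configuration linear program, in the sense of~\cite{GG}. When all the machines of an agent use the same random bundle, a plan is the type of distribution that defines the anyprice share~\cite{BEF}. Proposition~\ref{prop:gap} uses a set of jobs that cannot be scheduled although two copies of it can be scheduled on two copies of the machines. Such sets are the usual source of integrality gaps for configuration programs.

\section{Overview of Proofs}

\subsection{From Packing to Shares}

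\begin{proof}[of Theorem~\ref{thm:main}]
Take any $C\ge C_0$. If $\MMS_i^d=0$ for some agent, give her all chores. Otherwise, in job scheduling give each machine $b$ of agent $i$ the capacity $\sigma_b\cdot\MMS_i^d$, and in bin packing let her machines be $\MMS_i^d$ of her bins. A bundle fits agent $i$ exactly when its cost is at most $\MMS_i^d$. Hence every agent has a $d$-plan, and Theorem~\ref{thm:packing} applies. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:most}]
Take $C'=4C$. Add a second copy of every agent in $S$, so that there are $n'=n+|S|\le2n$ agents. Since $\ln(2n)\le2\ln n$,
\[
C\sqrt{n'}\,\ln^{3/2}n'\le4C\sqrt n\,\ln^{3/2}n\le|S|.
\]
By Theorem~\ref{thm:main}, the new instance has a 1-out-of-$n$ MMS allocation. Give each agent in $S$ the bundles of both of her copies. By subadditivity, her cost is at most $2\,\MMS_i$. \qed
\end{proof}

\subsection{A $\frac{17}{16}$-MMS Gap for Even $n$}

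We let $n-1$ agents be so rigid that they force a particular bundle on the remaining agent. She can schedule this bundle on average, but not exactly.

\begin{proof}[of Proposition~\ref{prop:gap}]
There are $n$ chores of each of the types $1,2,3$, and $2n$ chores of type $4$. Let $Y$ denote a bundle with types $1,2,3,4,4$. The sizes and speeds are as follows.
\begin{center}
\begin{tabular}{l@{\qquad}c@{\quad}c@{\quad}c@{\quad}c@{\qquad}l}
\toprule
 & type 1 & type 2 & type 3 & type 4 & speeds\\
\midrule
Agent $1$ & 8 & 7 & 3 & 2 & $16,\ 6$\\
Agents $2,\ldots,n$ & 14 & 13 & 12 & 11 & $14,\ 13,\ 12,\ 11,\ 11$\\
\bottomrule
\end{tabular}
\end{center}
Each agent $i\ge2$ schedules $Y$ with makespan $1$, so $\MMS_i\le1$. Agent~$1$ can divide two copies of $Y$ into two bundles of makespan $1$. The first has sizes $\{8,8\}$ on the fast machine and $\{3,3\}$ on the slow one. The second has $\{7,7,2\}$ and $\{2,2,2\}$. As $n$ is even, $\MMS_1\le1$.

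Suppose that every agent $i\ge2$ has cost below $\frac{17}{16}$. Then each of her machines holds at most one chore. Moreover, since $\frac{14}{13}>\frac{17}{16}$, the size of this chore is at most the speed of the machine. So for $t=1,2,3,4$, she holds at most $1,2,3,5$ chores of type at most $t$, respectively. The total numbers of such chores are $n,2n,3n,5n$. Hence agent~$1$ holds at least $1,2,3,5$ of them, and her cost is at least that of $Y$.

Her sizes in $Y$ are $8,7,3,2,2$. They sum to $22$, and no subset sums to $6$. Thus either the fast machine has load at least $17$, or the slow one has load at least $7$. In both cases her cost is at least $\frac{17}{16}$. \qed
\end{proof}

\subsection{A Packing Theorem for General $n$}
\label{sec:overview}

Each agent sorts the chores from largest to smallest, and we refer to her $p$-th chore as \emph{position} $p$. We ask each agent for a multiset of positions that fits her, which we call her \emph{claim}. Different agents may claim the same position. An allocation exists provided that for every $p$, the claims together contain at least $p$ elements that are at most $p$.

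If every machine claims a configuration drawn from its plan, then the expected number of such elements is at least $\frac nd\,p$. There are two difficulties in turning this into an actual outcome.

The first difficulty is the lack of concentration. Suppose that every agent has one machine, and that one of her $d$ configurations holds a huge number of tiny chores, whereas each of the others holds one large chore. With probability about $1/e$, nobody draws the tiny chores. To address this, we give each machine $O(\log n)$ special modes, each of probability $\gamma\approx\sqrt{\ln n/n}$. For every $p$, one of these modes claims at least a quarter as many of the first $p$ positions as any regular draw does. A machine whose count varies a lot therefore also has a large gain in expectation. We show that this gain pays for the second order term in the exponential moment. As a result, every fixed $p$ fails with probability at most $n^{-4}$. The special modes also account for the loss in $d$.

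The second difficulty is that $m$ is not bounded in terms of $n$, so we cannot take a union bound over $p$. Define the \emph{horizon} of an agent as the longest prefix of positions whose total size is at most $n^3$ times her largest capacity. We hold back an agent of largest horizon. Within her horizon, the positions that fail have expected total size at most $1/n$ of her largest capacity, so she can claim all of them.

Beyond this horizon we need a different argument. Chores that are large for their machine are easy, because a machine holds few of them, and so the failure probabilities decay exponentially in $p$. For the small chores, each agent claims a fixed sample, regardless of her random draws. An agent who has chores beyond her horizon must own many machines. We use this to show that the room left on her machines almost surely suffices for the sample.

\section{Discussion}

\subsection{Fractional Shares}

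Theorem~\ref{thm:packing} does not need partitions. Suppose that agent $i$ has a distribution over bundles of cost at most $\mu_i$ that contains every chore with probability at least $1/d$. Then she has a $d$-plan for the target $\mu_i$. Hence Theorem~\ref{thm:main} remains true when $\MMS_i^d$ is replaced by the anyprice share for entitlement $1/d$, which is never larger.

\subsection{Remaining Gaps}

We determine the largest value of $d$ that can be guaranteed only up to the term $O(\sqrt n\log^{3/2}n)$, and we do not know whether this term is tight. The factor $\sqrt n$ reflects our use of independent draws, and correlated rounding may reduce it. We also do not determine the best multiplicative ratio for job scheduling.

\appendix

\section{Full Proof of the Packing Theorem}
\label{app:packing}

We prove Theorem~\ref{thm:packing}. We may assume that $n$ exceeds any fixed constant $n_0$, because for large $C_0$ no $d$ satisfies the hypothesis when $2\le n\le n_0$. Let $\gamma$ be the power of two with
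\[
8\sqrt{\ln n/n}\ \le\ \gamma\ <\ 16\sqrt{\ln n/n},
\]
and set
\[
\varepsilon=\frac\gamma8,\qquad L=\log_2\frac1\varepsilon,\qquad q=1-(L+3)\gamma,\qquad d=\frac{(n-1)q}{1+2\gamma}.
\]
Since $L=O(\log n)$, we have $d=n-O(\sqrt n\log^{3/2}n)$ and $n/2\le d\le n$. A plan for a smaller parameter is also a $d$-plan, so it suffices to prove the theorem for this $d$.

We make two simplifications. First, we assume that all sizes are positive, since a chore of size zero for some agent can be given to her in advance. Second, we assume that $\sum_bx_b(j)=1/d$ holds with equality for every agent and every chore $j$. To achieve this, delete $j$ from every drawn configuration with a suitable probability.

We use three standard facts.
\begin{itemize}
\item (Chernoff.) If $Z$ is a sum of independent random variables in $[0,a]$, then for $t>0$ we have $\Pr[Z\le\Ex Z-t]\le\exp(-t^2/(2a\,\Ex Z))$.
\item (Hoeffding's lemma.) If $W$ takes values in an interval of length $a$, then $\Ex e^{\theta W}\le\exp(\theta\,\Ex W+\theta^2a^2/8)$.
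\item (Maximal inequality.) A nonnegative supermartingale that starts at $1$ ever reaches $z>0$ with probability at most $1/z$.
\end{itemize}

\subsection{Positions and Claims}

From now on, each agent names the chores by their positions $1,\ldots,m$ in her own order, so that $s_i(1)\ge\cdots\ge s_i(m)$. Her plan is renamed accordingly. We write $[p]=\{1,\ldots,p\}$. A \emph{claim} is a finite multiset $K$ of positions, and $K(p)$ denotes the number of its elements in $[p]$, counted with multiplicity. The first lemma is the reduction of~\cite{BL}, in the form that we need.

\begin{lemma}\label{lem:claims}
Suppose that each agent $i$ has a claim $K_i$ that fits her, and that $\sum_iK_i(p)\ge p$ for every $p\in[m]$. Then there is an allocation in which every bundle fits its owner.
\end{lemma}

\begin{proof}
List the elements of all claims in nondecreasing order as $p_1\le p_2\le\cdots$. By assumption, $p_t\le t$ for every $t\in[m]$. For $t=m,m-1,\ldots,1$, the agent $i$ who claimed $p_t$ takes the unallocated chore that is smallest for her. At that moment $t$ chores remain, so the size of the chosen one is at most $s_i(t)\le s_i(p_t)$. She places it where she had placed $p_t$. \qed
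\end{proof}

When the agent is clear, we omit her index, and write $s(K)$ for the total size of a multiset $K$. For a vector $y\in\mathbb{R}_{\ge0}^m$, let $y[p]=y(1)+\cdots+y(p)$ and $s(y)=\sum_py(p)s(p)$. Let $\rnd(y)$ be the multiset that has exactly $\lceil y[p]\rceil$ elements in $[p]$, for every $p$. It contains only positions in the support of $y$.

\begin{lemma}\label{lem:round}
If every position in the support of $y$ has size at most $a\ge0$, then $s(\rnd(y))\le s(y)+a$.
\end{lemma}

\begin{proof}
The case $y=0$ is clear. Otherwise let $p_0$ be the first position in the support, and put $s(m+1)=0$. Summation by parts gives
\[
s(\rnd(y))=\sum_{p=p_0}^m\lceil y[p]\rceil\,\bigl(s(p)-s(p+1)\bigr)\le\sum_{p=p_0}^m(y[p]+1)\bigl(s(p)-s(p+1)\bigr)=s(y)+s(p_0).
\]
\qed
\end{proof}

\subsection{The Random Claims}

Fix an agent, and let $c$ be her largest capacity. Every position occurs in some configuration, so all sizes are at most $c$. Her \emph{horizon} $R$ is the largest $p\le m$ with $s([p])\le n^3c$. Thus $R\ge\min\{m,n^3\}$.

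Let $R^*$ be the largest horizon of any agent. Choose one agent with this horizon as the \emph{repair agent}. The other $n-1$ agents are \emph{ordinary}. We now describe the claim of an ordinary agent.

For her machine $b$, a position $p$ is
\begin{itemize}
\item \emph{large} if $s(p)>\varepsilon c_b$,
\item \emph{early} if it is not large and $p\le R$,
\item \emph{late} if it is not large and $p>R$.
\end{itemize}
Split $x_b=x_b^{\rm large}+x_b^{\rm early}+x_b^{\rm late}$ accordingly, and split each configuration $Q$ of $b$ into $Q^{\rm large}$, $Q^{\rm early}$ and $Q^{\rm late}$. Put $V_b=s(x_b^{\rm early})$ and $F_b=s(x_b^{\rm late})$. These are the expected values of $s(Q^{\rm early})$ and $s(Q^{\rm late})$ when $Q$ is drawn from the plan. For $r\ge0$ define
\[
\Samp_b(r)=\rnd\left(\frac{\max\{r-\varepsilon c_b,\,0\}}{V_b}\cdot x_b^{\rm early}\right),
\]
and let it be empty if $V_b=0$. By Lemma~\ref{lem:round}, its size is at most $r$.

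All machines of all ordinary agents independently choose one of the following modes. The mode determines what machine $b$ claims, and an amount $r_b$ of \emph{room} that it offers. Unless stated otherwise, $r_b=0$.

\begin{enumerate}
\item \emph{Regular mode}, with probability $q$. Draw $Q$ from the plan. Claim $Q^{\rm large}$ and $\Samp_b(s(Q^{\rm early}))$, and offer the room $r_b=s(Q^{\rm late})$.
\item \emph{Sampling mode}, with probability $\gamma$. Claim $\Samp_b(c_b)$.
\item \emph{Dense mode $h$}, with probability $\gamma$ for each $h\in\{0,\ldots,L-1\}$. Claim $2^h$ copies of the first position of size at most $c_b/2^h$, if there is such a position.
\item \emph{Pool mode}, with probability $\gamma$. Claim nothing, and offer the room $r_b=c_b$.
\item \emph{Reserve mode}, with probability $\gamma$. Claim nothing.
\end{enumerate}

The probabilities sum to $1$. In every mode, the size claimed by $b$ plus $r_b$ is at most $c_b$.

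The claim $K_i$ of the agent consists of the claims of her machines, together with the deterministic \emph{late claim}
\[
D=\rnd(y),\qquad\text{where}\quad y=q\sum_bx_b^{\rm late}.
\]
Let $T(p)=\sum_iK_i(p)$, where the sum is over the ordinary agents.

\subsection{The Claims Cover Almost Every Prefix}

The next lemma is where the sampling and dense modes are used.

\begin{lemma}\label{lem:moment}
Fix $p\in[m]$ and let $\lambda=\frac{\gamma d}{8p}$. For a machine $b$ of an ordinary agent, let $X$ be the number of elements of $[p]$ that it claims, with multiplicity, and let $w=x_b^{\rm large}[p]+x_b^{\rm early}[p]$. Then $\Ex e^{-\lambda X}\le e^{-q\lambda w}$.
\end{lemma}

\begin{proof}
Let $g(z)=1-e^{-\lambda z}$. It suffices to show that $\Ex g(X)\ge q\lambda w$. Since $w\le p/d$, we have
\begin{equation}\label{eq:small}
\lambda w\le\gamma/8.
\end{equation}
Let $H$ be the largest value that $X$ takes in the sampling mode or in a dense mode. These modes contribute at least $\gamma g(H)$ to $\Ex g(X)$.

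Put $u=x_b^{\rm early}[p]/V_b$, with $u=0$ if $V_b=0$. For $Q$ drawn from the plan, define
\[
Y=|Q^{\rm large}\cap[p]|+u\cdot s(Q^{\rm early}).
\]
Then $\Ex Y=w$. We bound both terms of $Y$ in terms of $H$.

The sampling mode gives $H\ge(1-\varepsilon)c_bu\ge c_bu/2$. Hence the second term is at most $2H$.

Suppose that the first term equals $a\ge1$. These $a$ positions are large and fit together on $b$, so $a<1/\varepsilon$. Each has size at least $s(p)$, so $s(p)\le c_b/a$. Let $h=\lfloor\log_2a\rfloor\le L-1$. Then $s(p)\le c_b/2^h$, so dense mode $h$ claims $2^h>a/2$ copies of a position in $[p]$. Hence the first term is also at most $2H$.

We conclude that $Y\le4H$. Moreover, in the regular mode,
\[
X\ge Y-\varepsilon c_bu\ge Y-2\varepsilon H.
\]

If $\lambda H\ge1$, then $\Ex g(X)\ge\gamma(1-1/e)\ge\lambda w$ by~\eqref{eq:small}, and we are done.

Otherwise $g(H)\ge\lambda H/2$. On $[0,\infty)$ the function $g$ is increasing and $\lambda$-Lipschitz, and satisfies $g(z)\ge\lambda z-\lambda^2z^2/2$. So in the regular mode,
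\[
g(X)\ge g(Y)-2\varepsilon\lambda H\ge\lambda Y-2\lambda^2HY-2\varepsilon\lambda H.
\]
Taking expectations, and using~\eqref{eq:small} and $\varepsilon=\gamma/8$, we get
\[
\Ex g(X)\ge q\bigl(\lambda w-2\lambda H\cdot\lambda w-2\varepsilon\lambda H\bigr)+\frac{\gamma\lambda H}2
\ge q\lambda w+\lambda H\Bigl(\frac\gamma2-\frac\gamma4-\frac\gamma4\Bigr)=q\lambda w.
\]
\qed
\end{proof}

\begin{lemma}\label{lem:prefix}
For every $p\in[m]$, $\Pr[T(p)<(1+\gamma)p]\le n^{-4}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be as in Lemma~\ref{lem:moment}. The late claim of an ordinary agent has at least $q\sum_bx_b^{\rm late}[p]$ elements in $[p]$, and $\sum_bx_b[p]=p/d$. By Lemma~\ref{lem:moment} and independence, $\Ex e^{-\lambda K_i(p)}\le e^{-q\lambda p/d}$. Since $(n-1)q/d=1+2\gamma$, it follows that $\Ex e^{-\lambda T(p)}\le e^{-(1+2\gamma)\lambda p}$. By Markov's inequality, the probability in the lemma is at most
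\[
e^{-\gamma\lambda p}=e^{-\gamma^2d/8}\le e^{-\gamma^2n/16}\le n^{-4}.
\]
\qed
\end{proof}

Beyond the largest horizon, we can handle all prefixes at once.

\begin{lemma}\label{lem:beyond}
With probability $1-o(1)$, $T(p)\ge p$ for every $p$ with $R^*<p\le m$.
\end{lemma}

\begin{proof}
We may assume that $R^*<m$, and hence $R^*\ge n^3$. By Lemma~\ref{lem:prefix}, the event $T(R^*)\ge(1+\gamma)R^*$ fails with probability at most $n^{-4}$.

Fix $p>R^*$. Let $Z_p$ be the number of elements in $(R^*,p]$ that machines in the regular mode claim as part of $Q^{\rm large}$. Let $y_i$ be the vector that defines the late claim of ordinary agent $i$, and put $\Delta_p=\sum_i(y_i[p]-y_i[R^*])$. No position beyond $R^*$ is early for any machine, so
\[
\Ex Z_p+\Delta_p=\frac{(n-1)q}{d}\,(p-R^*)=(1+2\gamma)(p-R^*).
\]
The late claims together have at least $\Delta_p-n$ elements in $(R^*,p]$. Hence, on the event above,
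\[
T(p)\ge T(R^*)+Z_p+\Delta_p-n\ge(1+\gamma)p-n-(\Ex Z_p-Z_p).
\]
As $p>n^3$, we have $n\le\gamma p/2$. Thus $T(p)<p$ would imply $Z_p<\Ex Z_p-\gamma p/2$.

The variable $Z_p$ is a sum of independent variables in $[0,1/\varepsilon]$, and $\Ex Z_p\le2p$. By the Chernoff bound, such a deviation has probability at most
\[
\exp(-\varepsilon\gamma^2p/16)=\exp(-\gamma^3p/128)\le\exp(-p/n^{3/2}).
\]
The sum of this over all $p>n^3$ is at most $n^{3/2}\exp(-n^{3/2})=o(1)$. \qed
\end{proof}

\subsection{The Claims Fit}

Every machine holds its own claim by construction. It remains to place the late claim.

\begin{lemma}\label{lem:fit}
For each ordinary agent, her claim fits her with probability at least $1-e^{-4\gamma n}-e^{-\gamma n^2/8}$.
\end{lemma}

\begin{proof}
If $R=m$ then $D$ is empty, so assume that $R<m$. Number her machines so that $c=c_1\ge c_2\ge\cdots\ge c_k$, and list $D$ in nondecreasing order of position, so that sizes are nonincreasing. We place most of $D$ in the offered rooms, and the rest on machines in reserve mode.

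\medskip\noindent\textbf{Using the rooms.}
For $b=1,\ldots,k$, do the following. First \emph{set aside} all remaining elements of size greater than $\varepsilon c_b$. Then move elements from the front of the list into the room $r_b$, for as long as the next one fits. After machine $k$, set aside whatever remains.

Put $W_b=qF_b+\varepsilon c_b-r_b$. We claim that the total size set aside is at most
\begin{equation}\label{eq:aside}
c+\max_{0\le t\le k}\ \sum_{b\le t}W_b.
\end{equation}
This is clear if nothing is set aside. Otherwise, consider the last element that is set aside. Let $p$ be its position, and let $t$ be the number of rooms that were processed before it was set aside. The elements of the list up to this one are exactly those that are set aside and those placed in rooms $1,\ldots,t$.

If $t<k$ then $s(p)>\varepsilon c_{t+1}$. So in every case, no position in $[p]$ is late for a machine $b>t$. Applying Lemma~\ref{lem:round} to the restriction of $y$ to $[p]$, the elements in question have total size at most $c+\sum_{b\le t}qF_b$. On the other hand, each room $b\le t$ was closed because an element of size at most $\varepsilon c_b$ did not fit, so it holds more than $r_b-\varepsilon c_b$. Subtracting gives~\eqref{eq:aside}.

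The variables $W_b$ are independent, and $W_b$ ranges over an interval of length $c_b$. The regular and pool modes give $\Ex r_b=qF_b+\gamma c_b$, so $\Ex W_b\le-\gamma c_b/2$. With $\theta=4\gamma/c$, Hoeffding's lemma gives
\[
\Ex e^{\theta W_b}\le\exp\bigl(-\theta\gamma c_b/2+\theta^2c_b^2/8\bigr)\le1.
\]
Hence $\exp(\theta\sum_{b\le t}W_b)$ is a supermartingale in $t$. By the maximal inequality, the maximum in~\eqref{eq:aside} exceeds $nc$ with probability at most $e^{-4\gamma n}$. Otherwise, the total size set aside is at most $(n+1)c$.

\medskip\noindent\textbf{Using the reserve.}
Call a machine \emph{wide} if $c_b\ge s(R+1)$. Every element of $D$ is a position beyond $R$, so it fits by itself on any wide machine. Only wide machines have configurations that meet $[R+1]$. By the definition of $R$,
\[
n^3c<s([R+1])=d\sum_{b\ \text{wide}}\ \sum_{p\le R+1}x_b(p)s(p)\le d\sum_{b\ \text{wide}}c_b.
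\]
So the wide machines have total capacity greater than $n^2c$. Each is in reserve mode with probability $\gamma$. By the Chernoff bound, except with probability $e^{-\gamma n^2/8}$, the wide machines in reserve mode have total capacity at least $\gamma n^2c/2\ge2(n+1)c$.

Fill these machines one after the other with the elements that were set aside, in nonincreasing order of size, and move on when the next element does not fit. When we move on from a machine, it holds an element at least as large as the one that does not fit, so it is more than half full. Therefore, if both of the events above hold, all elements are placed. \qed
\end{proof}

\subsection{The Repair Agent}

Let
\[
B=\{p\le R^*: T(p)<p\},
\]
and let the repair agent claim each position in $B$ once. Let $s$ and $c$ be her sizes and her largest capacity. Her horizon is $R^*$, so by Lemma~\ref{lem:prefix},
\[
\Ex\,s(B)\le n^{-4}\,s([R^*])\le c/n.
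\]
Hence $B$ fits on her largest machine with probability at least $1-1/n$.

Combining this with Lemma~\ref{lem:beyond}, and with Lemma~\ref{lem:fit} for each of the $n-1$ ordinary agents, the following two statements hold together with probability $1-o(1)$:
\begin{enumerate}
\item all $n$ claims fit their owners;
\item $B$ is the set of all positions $p\in[m]$ with $T(p)<p$.
\end{enumerate}
The $o(1)$ term depends only on $n$, so this probability is at least $\frac12$ for $n>n_0$.

Fix such an outcome, and let $p\in[m]$. Let $p'$ be the largest position in $[p]\setminus B$, or $p'=0$ if there is none. Then $T(p)\ge p'$, and all of $p'+1,\ldots,p$ are in $B$. Thus $T(p)+|B\cap[p]|\ge p$. Lemma~\ref{lem:claims} now gives an allocation in which every bundle fits its owner. This proves Theorem~\ref{thm:packing}. \qed

\section{Polynomial Time Computation}

We use the fractional covering algorithm of~\cite{PST} in the following form. Let $\beta>0$, and let $P\subseteq[0,W\beta]^m$ be convex. Suppose that for any nonnegative weights, an oracle returns a point of $P$ whose weight is at least $1-\delta$ times the maximum. With a number of oracle calls that is polynomial in $m$, $W$ and $1/\delta$, the algorithm does one of two things. Either it returns a convex combination of oracle answers in which all coordinates are at least $(1-O(\delta))\beta$, or it correctly reports that no point of $P$ has all coordinates at least $\beta$.

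\begin{proof}[of Proposition~\ref{prop:alg}]
Take $C=C_0+2$ in Theorem~\ref{thm:main}, so that $d+1$ satisfies the hypothesis of Theorem~\ref{thm:packing}. We may assume that no agent has share zero, as she could otherwise take all chores.

Fix an agent and a target cost. The target determines her machines and capacities, as in the proof of Theorem~\ref{thm:main}. Let $k$ be the number of machines, and let $P$ be the set of vectors $\sum_bx_b$ that arise from distributions over configurations. Maximizing a nonnegative linear function over $P$ amounts to one knapsack problem per machine, which has a fully polynomial approximation scheme~\cite{IK}. Apply the covering algorithm with $\beta=1/d$, $W=dk$, and $\delta$ a small constant times $1/n$. In polynomial time, it either finds a $(d+1)$-plan or reports that there is no $d$-plan. The latter can happen only if the target is below $\MMS_i^d$.

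In bin packing, the share is an integer between $1$ and $m$. In job scheduling, it is a positive integer multiple of $1/\prod_b\sigma_b$, and is at most the total size. In both cases, binary search on this grid yields a target that is at most $\MMS_i^d$, together with a $(d+1)$-plan for that target.

Now run the construction of Appendix~\ref{app:packing}. It only needs to sample from the plans and to know the probabilities $x_b(j)$. Each machine may cap the multiplicity of every position at $m$, since this does not affect whether $T(p)\ge p$. All placements in the construction are explicit, so we can check in polynomial time whether a trial has succeeded. Each trial succeeds with probability at least $\frac12$, and the proof of Lemma~\ref{lem:claims} then produces the allocation. \qed
\end{proof}

\end{document}
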